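\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\dn}{\partial_\nu}
\newcommand{\Ha}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\res}{\,\llcorner\,}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sech}{sech}
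\DeclareMathOperator{\tr}{tr}

\title{The sharp interface limit of the Penrose--Fife model\\ with dynamic boundary conditions:\\ contact lines with line tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sharp interface limit of the three-dimensional Penrose--Fife system with dynamic boundary conditions for the temperature and the phase. In any smooth container and on any time interval, solutions with bounded energy and bounded initial temperature converge, up to subsequences, to a weak solution of a bulk--surface Stefan problem. Its interface is bounded by a contact line with its own tension and latent heat. We assume neither convergence of the energies nor any property of the solutions near the wall. The interface and the contact line are integral varifolds. The pull of the first on the second is at most one surface tension per unit multiplicity, so a contact angle is defined almost everywhere.
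\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35B25, 35K61, 35R35, 49Q20, 53E10, 80A22.

\section{Introduction}

This paper identifies the macroscopic law encoded in the Penrose--Fife model with dynamic boundary conditions. In a smooth bounded domain $\Om\subset\R^3$, with wall $\G$ and outer normal $\nu$, we consider
\begin{align}
 \partial_t\big(\te+\lambda_b(\chi)\big)-\Delta u&=0 &&\text{in }\Om,\label{heatb}\\
 \partial_t\big(\te+\lambda_\G(\chi)\big)-\Delta_\G u+\dn u&=0 &&\text{on }\G,\label{heatw}\\
 \e\partial_t\chi-\e\Delta\chi+\e^{-1}W'(\chi)&=\lambda_b'(\chi)u &&\text{in }\Om,\label{phaseb}\\
 \e\partial_t\chi-\e\Delta_\G\chi+\e^{-1}W'(\chi)+\e\dn\chi&=\lambda_\G'(\chi)u &&\text{on }\G.\label{phasew}
\end{align}
Here $\te>0$ is the absolute temperature, $u=1-1/\te$, $\chi$ is the phase variable, $W$ is a double well, and $\lambda_b,\lambda_\G$ are latent heat densities. Miranville, Rocca, Schimperna and Segatti \cite{MRSS} derived this system from thermodynamics, extending \cite{PF}, and proved that it is well posed. We have written it in the scaling in which transition layers have thickness $\e$.

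Dynamic boundary conditions were introduced to describe how a wall acts on a phase transition \cite{FMD}. The natural test is the motion they impose on a sharp interface. We prove that, as $\e\to0$, one obtains a Stefan problem in $\Om$ and another on $\G$, whose free boundaries move by
\begin{equation}\label{laws}
 \sigma(V+H)=L_bu\ \ \text{on the interface},\qquad
 \sigma(V_\G+k+\cos\alpha)=L_\G u\ \ \text{on the contact line}.
\end{equation}
Here $V,V_\G$ are normal velocities, $H$ is the mean curvature of the interface, $k$ is the geodesic curvature of the line, and $\alpha$ is the contact angle. The second law is a kinetic form of Young's law with line tension. The convergence is global in time, so it passes through singularities, and \eqref{laws} is understood in the sense of integral varifolds.

For the Penrose--Fife model, interface laws were derived formally in \cite{FP}, and limits without surface tension were justified in \cite{CS}. For phase-field systems with a linear heat equation, convergence is known while the limit is smooth \cite{CC}, and globally in a varifold sense by the work of Soner \cite{So} and of Mugnai and R\"oger \cite{MR}. The latter is the closest predecessor of our result in the interior. In none of these papers does the wall have a dynamics of its own.

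Boundary behaviour has been studied mostly for the isothermal Allen--Cahn equation. For Neumann conditions, Ilmanen's theorem \cite{Il} was extended to the boundary in \cite{MT,Ka}, and the stationary theory is in \cite{LPS}. For a fixed contact angle there are short-time results \cite{AM} and global results under non-concentration assumptions \cite{MTTW}. For dynamic conditions without surface diffusion, Giga, Onoue and Takasao \cite{GOT} obtain a varifold limit, assuming that the discrepancy between gradient and potential energy vanishes on the boundary. A recent formal analysis is \cite{FGL}. Line tension has been obtained as a static $\G$-limit of a different energy in \cite{ABS}, and smooth flows with line tension were constructed for short times in \cite{AGM}. We know of no earlier derivation of \eqref{laws} from \eqref{heatb}--\eqref{phasew}, even for $\lambda_b=\lambda_\G=0$.

There are four obstacles.
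\begin{enumerate}
\item The conductivity $\te^{-2}$ degenerates at high temperature, while latent heat is released on sets of vanishing volume. The entropy bounds $\te$ only in $L^1$, so heat might concentrate. We show that $\te$ is bounded in every $L^p$, using no information on $\chi$ except that it is bounded (Lemma~\ref{Lp}).
\item The entropy does not make the forcing square integrable on the diffuse interface, as \cite{MR} requires. Two potential estimates give a weaker bound which is sufficient (Lemma~\ref{stress}).
\item Energy concentrates on the wall in two dimensions at once, on the contact line and on wetting films. We prove equipartition and integrality for both, on an arbitrary curved wall (Theorem~\ref{static}). This extends to the boundary the compactness theorem of R\"oger and Sch\"atzle \cite{RS}.
\item Several sheets of the interface might end on one contact line, and then the force on the line would not be the cosine of any angle. We exclude such forces by a sharp inequality for all bounded solutions of the Allen--Cahn equation in a half-space (Lemma~\ref{half}).
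\end{enumerate}

The result has the following limits. Convergence is along subsequences, and uniqueness of the limit is not claimed. Multiplicities larger than one are not excluded, and they enter \eqref{laws} as they do in \cite{MR}. We take $W$ quartic and $\lambda_b'(\pm1)=\lambda_\G'(\pm1)=0$, the usual way of keeping the pure phases at $\pm1$ for every temperature \cite{Wa,So}. These choices are allowed in \cite{MRSS}, but the quadratic latent heats and singular potentials also treated there are not covered.

Section~\ref{sec:model} derives the limit model, and Section~\ref{sec:main} states the results. They are proved in Section~\ref{sec:proofs}. Section~\ref{sec:eq} treats the regime without kinetic undercooling.

\section{Derivation of the limit model}\label{sec:model}

Let $m$ be the sum of Lebesgue measure on $\Om$ and surface measure on $\G$. A function in $L^p(m)$ is a pair of functions, one on $\Om$ and one on $\G$. In integrals over $\G$, including the wall part of integrals in $dm$, the symbols $\nabla,\Delta,\lambda$ mean $\nabla_\G,\Delta_\G,\lambda_\G$. In $\Om$, $\lambda$ means $\lambda_b$. Put
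\[
 \eta(\te)=\te-1-\log\te,\qquad\text{so that }\eta'(\te)=u .
\]

Suppose that the phase $\chi=1$ occupies $E_t\subset\Om$ and wets $A_t\subset\G$. Suppose also that $\Sigma_t=\Om\cap\partial E_t$ is a smooth surface bounded by $\gamma_t=\partial A_t$. Measure $\alpha$ inside $E_t$, take the velocities outward, and let $H$ and $k$ be positive for small convex regions. With latent heats $L_b,L_\G$, conservation of energy reads
\begin{equation}\label{stefan}
 \partial_t(\te+L_b\one_{E_t})=\Delta u\ \ \text{in }\Om,\qquad
 \partial_t(\te+L_\G\one_{A_t})=\Delta_\G u-\dn u\ \ \text{on }\G .
\end{equation}
Up to a conserved quantity, the negative entropy is
$\cE=\int\eta(\te)\,dm+\sigma\Ha^2(\Sigma_t)+\sigma\Ha^1(\gamma_t)$. By \eqref{stefan} and the first variation of area and length,
\[
 \frac{d\cE}{dt}=-\int|\nabla u|^2dm+\int_{\Sigma_t}(\sigma H-L_bu)V\,d\Ha^2
 +\int_{\gamma_t}(\sigma k+\sigma\cos\alpha-L_\G u)V_\G\,d\Ha^1 .
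\]
Taking each velocity proportional to the force that drives it gives \eqref{laws}.

A global theory must allow for two departures from this picture. Sheets can merge, which produces multiplicities. The interface can also lie on the wall, as a film between a wall in one phase and a bulk in the other. Then $A_t$ differs from the trace of $E_t$, as in the static problem of \cite{ABS}. We shall see that the wall can push such a film but cannot pull it.

\section{Main assumptions and results}\label{sec:main}

Let $\Om$ be bounded, connected and of class $C^\infty$, and fix any $T>0$. We use the spaces
\[
 \cV=\{z\in H^1(\Om):z|_\G\in H^1(\G)\},\qquad \cW=\{z\in H^2(\Om):z|_\G\in H^2(\G)\},
\]
and the operator $\cA:\cV\to\cV'$ given by $\langle\cA z,\varphi\rangle=\int\nabla z\cdot\nabla\varphi\,dm$. Set
\[
 W(r)=\tfrac12(1-r^2)^2,\qquad \Phi(r)=\int_{-1}^r(1-s^2)\,ds,\qquad\sigma=\Phi(1)=\tfrac43 .
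\]
We assume that $\lambda_b,\lambda_\G$ are smooth, with compactly supported derivatives, and that
\begin{equation}\label{hyplam}
 \lambda_b(-1)=\lambda_\G(-1)=0,\qquad \lambda_b'(\pm1)=\lambda_\G'(\pm1)=0 .
\end{equation}
Thus $|\lambda'|^2\le cW$ on $[-1,1]$. Put $L_b=\lambda_b(1)$ and $L_\G=\lambda_\G(1)$.

For $\chi\in\cW$ we define, both in $\Om$ and on $\G$,
\begin{gather*}
 e_\e=\frac\e2|\nabla\chi|^2+\frac{W(\chi)}\e,\qquad
 \xi_\e=\frac\e2|\nabla\chi|^2-\frac{W(\chi)}\e,\qquad
 g_\e=-\e\Delta\chi+\frac{W'(\chi)}\e,\\
 \TT_\e=e_\e I-\e\nabla\chi\otimes\nabla\chi,\qquad
 \cB_\e=\frac1\e\int g_\e^2\,dm .
\end{gather*}
On $\G$, $I$ is the projection onto the tangent plane. Let $\cE_\e=\int(\eta(\te)+e_\e)\,dm$. The initial data satisfy
\begin{equation}\label{hypdata}
 \chi_\e(0)\in\cV,\quad|\chi_\e(0)|\le1,\quad 0<\te_\e(0)\le K_0,\quad \cE_\e(0)\le K_0,
\end{equation}
with $K_0$ independent of $\e\in(0,1)$. The letter $c$ denotes constants independent of $\e$.

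\begin{proposition}[{\cite[Thm.~3.4, Prop.~3.6, Cor.~3.7]{MRSS}}]\label{exist}
For each $\e$, system \eqref{heatb}--\eqref{phasew} has a unique solution with the given initial data such that $u_\e\in L^2(0,T;\cV)$,
\[
 \te_\e\in H^1(0,T;\cV')\cap L^\infty(0,T;L^2(m)),\qquad
 \chi_\e\in H^1(0,T;L^2(m))\cap L^2(0,T;\cW).
\]
For each $\tau>0$, $\te_\e$ and $1/\te_\e$ are bounded on $\Ob\times(\tau,T)$, and $\partial_t\te_\e\in L^2(\tau,T;L^2(m))$. Moreover
\begin{equation}\label{energy}
 \cE_\e(t)+\int_0^t\!\!\int\big(|\nabla u_\e|^2+\e(\partial_t\chi_\e)^2\big)\,dm\,ds=\cE_\e(0).
\end{equation}
\end{proposition}

To obtain the normalisation of \cite{MRSS}, use the unknown $\sqrt\e(\chi-1)$ and the configuration potentials $W/\e-\lambda$. Testing with $(\pm\chi_\e-1)^+$ and using Gronwall's lemma gives $|\chi_\e|\le1$. Also $\te_\e\in C^0([0,T];L^1(m))$, because $\te_\e$ is weakly continuous, $\int\eta(\te_\e)\,dm$ is continuous by \eqref{energy}, and $\eta$ is strictly convex.

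\subsection{Weak solutions}

We refer to \cite{AFP} for sets of finite perimeter and to \cite{Al1} for varifolds. Let $E\subset\Om$ and $A\subset\G$ have finite perimeter. The \emph{contact line} $\gamma$ is the reduced boundary of $A$, with outer normal $n_\G$. The \emph{interface}, films included, is
\[
 \Sigma=(\Om\cap\partial^*E)\cup\{x\in\G:\tr\one_E\ne\one_A\}.
\]
Its normal $n$ is the outer normal of $E$ in $\Om$, and $(\tr\one_E-\one_A)\nu$ on $\G$. We put $n=0$ outside $\Sigma$ and $n_\G=0$ outside $\gamma$. For $X\in H^1(\Om;\R^3)$ the Gauss--Green formula gives
\begin{equation}\label{gauss}
 \int_E\dive X\,dx-\int_AX\cdot\nu\,d\Ha^2=\int_\Sigma X\cdot n\,d\Ha^2 .
\end{equation}
We write $P$ for the projection onto the approximate tangent space of a rectifiable measure.

\begin{definition}\label{pair}
Two finite measures $(\mu_b,\mu_\G)$ form an \emph{integral pair} over $(E,A)$ if the following hold.
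\begin{enumerate}
\item[(i)] $\mu_b=\sigma N_b\Ha^2\res R_b$ and $\mu_\G=\sigma N_\G\Ha^1\res R_\G$, where $R_b\subset\Ob$ and $R_\G\subset\G$ are countably rectifiable and $N_b,N_\G$ take positive integer values.
\item[(ii)] Up to null sets, $\{N_b\text{ odd}\}=\Sigma$ and $\{N_\G\text{ odd}\}=\gamma$.
\item[(iii)] There are $\vec H\in L^2(\mu_b\res\Om)$ and $\vec k\in L^2(\mu_\G)$, with $\vec k$ tangent to $\G$, such that
\[
 \int P:\nabla X\,d\mu_b=-\int\vec H\cdot X\,d\mu_b,\qquad
 \int P:\nabla Z\,d\mu_\G=-\int\vec k\cdot Z\,d\mu_\G
\]
for all $X\in C^1_c(\Om;\R^3)$ and all $C^1$ fields $Z$ tangent to $\G$.
\end{enumerate}
Given $u\in\cV$ and $\vec v\in L^2(\mu_b+\mu_\G)$, we say that \emph{the forces balance} if there is a field $\vec f$, tangent to $\G$ and normal to $R_\G$, such that
\begin{equation}\label{linelaw}
 |\vec f\,|\le1\qquad\text{and}\qquad
 \vec v=\vec k+\vec f+\frac{L_\G u}{\sigma N_\G}\,n_\G\qquad\mu_\G\text{-a.e.},
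\end{equation}
and such that, for every $X\in C^1(\Ob;\R^3)$ with $X\cdot\nu\ge0$ on $\G$,
\begin{equation}\label{bulklaw}
 \int(P:\nabla X+\vec v\cdot X)\,d\mu_b-L_b\int_\Sigma u\,X\cdot n\,d\Ha^2
 \le\int(\nu-\vec f\,)\cdot X\,d\mu_\G .
\end{equation}
\end{definition}

\begin{definition}\label{weak}
A \emph{weak solution} of \eqref{laws}, \eqref{stefan} consists of a function $\te>0$ in $L^2(0,T;L^2(m))$ with $u=1-1/\te\in L^2(0,T;\cV)$, sets $(E_t,A_t)$ which are continuous in $t$ for the $L^1$ distance, a bounded measurable family $\mu^t=\mu_b^t+\mu_\G^t$, and a field $\vec v\in L^2(\mu)$, where $d\mu=d\mu^t\,dt$. They have the following properties.
\begin{enumerate}
\item[(a)] The internal energy $h=\te+(L_b\one_{E_t},L_\G\one_{A_t})$ satisfies $\partial_th+\cA u=0$ in $L^2(0,T;\cV')$.
\item[(b)] For a.e.\ $t$, $(\mu_b^t,\mu_\G^t)$ is an integral pair over $(E_t,A_t)$ and the forces balance.
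\item[(c)] $P\vec v=0$ $\mu$-a.e., and $\vec v=0$ a.e.\ for $(\mu_b^t\res\G)\,dt$. With $V=\vec v\cdot n$ and $V_\G=\vec v\cdot n_\G$,
\[
 \partial_t\one_E=V\,(\Ha^2\res\Sigma_t)\,dt\ \ \text{in }\Om\times(0,T),\qquad
 \partial_t\one_A=V_\G\,(\Ha^1\res\gamma_t)\,dt\ \ \text{on }\G\times(0,T).
\]
\item[(d)] For every nonnegative $\varphi\in C_c^1(\R^3\times(0,T))$,
\[
 \int\varphi|\vec v|^2d\mu+\iint\varphi|\nabla u|^2dm\,dt
 \le\int(\partial_t\varphi+\vec v\cdot\nabla\varphi)\,d\mu
 +\iint\big(\eta(\te)\partial_t\varphi-u\nabla u\cdot\nabla\varphi\big)\,dm\,dt .
\]
\end{enumerate}
\end{definition}

\begin{remark}
Since $|\vec f\,|\le1$, the relation $\vec f=-\cos\alpha\;n_\G$ defines an angle $\alpha\in[0,\pi]$ almost everywhere on $\gamma_t$. Put $H=-\vec H\cdot n$ and $k=-\vec k\cdot n_\G$. Then \eqref{bulklaw}, for compactly supported fields $\pm X$, and \eqref{linelaw} give the pointwise laws
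\[
 \sigma N_b(V+H)=L_bu\ \ \text{on }\Sigma_t\cap\Om,\qquad
 \sigma N_\G(V_\G+k+\cos\alpha)=L_\G u\ \ \text{on }\gamma_t .
\]
For fields tangent to $\G$, \eqref{bulklaw} is an equality. It says that $-\vec f\mu_\G$ is the tangential part of the boundary term in the first variation of $\mu_b$. So if the pair is a smooth surface and its boundary, both with multiplicity one, then $\alpha$ is the geometric contact angle and \eqref{laws} holds classically. Away from the contact line, the inequality in \eqref{bulklaw} says that the wall only pushes.
\end{remark}

\subsection{Convergence results}

\begin{theorem}\label{main}
Assume \eqref{hyplam} and \eqref{hypdata}. Every sequence $\e\to0$ has a subsequence for which there is a weak solution of \eqref{laws}, \eqref{stefan} such that
\begin{align*}
 &\chi_\e\to(2\cdot\one_{E_t}-1,\ 2\cdot\one_{A_t}-1)&&\text{in }C^0([0,T];L^1(m)),\\
 &\te_\e\to\te&&\text{in }L^p(0,T;L^p(m))\text{ for all }p<\infty,\\
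 &u_\e\to u&&\text{weakly in }L^2(0,T;\cV)\text{ and strongly in }L^2(0,T;L^2(m)),\\
 &e_\e(t)\,m\wto\mu_b^t+\mu_\G^t&&\text{as measures on $\Ob$, for a.e.\ }t,\\
 &\xi_\e\to0&&\text{in }L^1(0,T;L^1(m)).
\end{align*}
The initial value $h(0)$ is the weak limit of $\te_\e(0)+\lambda(\chi_\e(0))$, and for a.e.\ $t$
\begin{equation}\label{global}
 \int\eta(\te(t))\,dm+\mu^t(\Ob)+\int_0^t\Big(\int|\nabla u|^2dm+\int|\vec v|^2d\mu^s\Big)ds\le\liminf_{\e\to0}\cE_\e(0).
\end{equation}
\end{theorem}

A diagonal argument gives one subsequence for all $T$. The case $\lambda=0$, $\te=1$ is the Allen--Cahn equation with a dynamic boundary condition and surface diffusion.

The geometric part of the proof is the following statement, in which time does not appear.

\begin{theorem}\label{static}
Let $\chi_\e\in\cW$ satisfy $|\chi_\e|\le1$ and $\int e_\e\,dm+\cB_\e\le c$. Suppose that $\chi_\e\to(2\cdot\one_E-1,\,2\cdot\one_A-1)$ in $L^1(m)$, and that the bulk and wall parts of $e_\e m$ converge as measures on $\Ob$ to $\mu_b$ and $\mu_\G$. Then $(\mu_b,\mu_\G)$ is an integral pair over $(E,A)$, and $\xi_\e\to0$ in $L^1(m)$. The bulk and wall parts of $\TT_\e m$ converge to $P\mu_b$ and $P\mu_\G$. Finally, for every continuous field $X$,
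\begin{equation}\label{force}
 \limsup_{\e\to0}\int_\G\e\,\dn\chi_\e\,\nabla\chi_\e\cdot X\le\int|X|\,d\mu_\G .
\end{equation}
\end{theorem}

We shall use three published results.
\begin{itemize}
\item \emph{R\"oger--Sch\"atzle} \cite[Thms.~4.1 and 5.1]{RS}. In an open subset of $\R^3$, if $\int(e_\e+g_\e^2/\e)\,dx$ is bounded, then every limit of $e_\e\,dx$ is $\sigma$ times an integral $2$-varifold. (The statement for $C^2$ functions extends to $H^2$ by approximation.)
\item \emph{Allard} \cite[5.5(1)]{Al1}. An $l$-varifold with bounded first variation, whose weight has positive upper $l$-density almost everywhere, is rectifiable.
\item \emph{Modica} \cite{Mo}. A bounded solution of $\Delta w=W'(w)$ in $\R^d$ satisfies $|\nabla w|^2\le2W(w)$.
\end{itemize}

\section{Proofs of the main results}\label{sec:proofs}

We often omit the index $\e$, and we do not relabel subsequences.

\subsection{Proof of Theorem \ref{main}: a priori estimates}

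\noindent{\bf Energy estimate.}
By \eqref{energy}, $m(\{|u(t)|>K\})\le c/\log K$ for $K\ge2$ and all $t$. Poincar\'e's inequality and \eqref{energy} then give
\begin{equation}\label{D}
 \sup_t\int e\,dm+\int_0^TD_\e(t)\,dt\le c,\qquad
 D_\e(t):=1+\|u\|_\cV^2+\int\e(\partial_t\chi)^2dm .
\end{equation}
Since $\cV\subset L^4(m)$, H\"older's inequality yields
\begin{equation}\label{equi}
 \iint_{\{|u|>K\}}u^2\,dm\,dt\le c(\log K)^{-1/2}.
\end{equation}

\noindent{\bf Estimate of the temperature.}
The next argument is a stopping-time decomposition in the spirit of Calder\'on and Zygmund, applied to the heat equation integrated in time.

\begin{lemma}\label{Lp}
$\te_\e$ is bounded in $L^p(0,T;L^p(m))$ for every $p<\infty$.
\end{lemma}

\begin{proof}
Let $h=\te+\lambda(\chi)$, so that $\partial_th+\cA u=0$. Let $\Lambda$ be a bound for $|\lambda|$, and put $c_0=1+2\Lambda$. Fix $K\ge\max(K_0,2c_0)$ and $\tau>0$, and define for $t\ge\tau$
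\[
 w(t)=\int_\tau^t\Big(\frac1K-\frac1\te\Big)ds,\qquad d(t)=w(t)-\min_{\tau\le s\le t}w(s).
\]
Then $\cA w(t)=h(\tau)-h(t)$. With $K'=K+1+\Lambda$ and $r_0=(h(\tau)-K')^+$, we claim that $d(t)\in\cV$ and
\begin{equation}\label{Ad}
 \cA d(t)\le K'+r_0-h(t).
\end{equation}

Divide $[\tau,t]$ into equal intervals $I_j=[t_{j-1},t_j]$, and write $w_j=w(t_j)$, $h_j=h(t_j)$. Put $d_0=0$, $b_j=d_{j-1}+w_j-w_{j-1}$ and $d_j=b_j^+$. We use Kato's inequality: if $\cA b\le q\in L^2(m)$, then $\cA b^+\le q\one_{\{b>0\}}$. It follows by testing with $\varphi\min(b^+/\delta,1)$, where $\varphi\ge0$, and letting $\delta\to0$. By induction,
\[
 \cA d_j\le K'+r_j-h_j,\qquad r_j=r_{j-1}+(h_j-K')^+\one_{\{b_j\le0\}}.
\]
Where $b_j\le0$ we have $w_j\le w_{j-1}$, so $\te\le K$ at some time in $I_j$. At such points
\[
 (h_j-K')^+\le\Big(\int_{I_j}|\partial_t\te|\,ds-1\Big)^+\le|I_j|\int_{I_j}|\partial_t\te|^2ds .
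\]
Thus the last $r_j$ tends to $r_0$ in $L^1(m)$ as the mesh tends to zero. The last $d_j$ equals $w_j-\min_{i\le j}w_i$. It tends to $d(t)$ almost everywhere, and its gradient is bounded by $\int_\tau^t|\nabla u|\,ds$. This proves \eqref{Ad}.

Let $U=\{d>0\}\subset\Ob\times(\tau,T)$, and let $|\cdot|$ denote the measure $dm\,dt$. Test \eqref{Ad} with $\min(d/\delta,1)$, let $\delta\to0$ and integrate in time. We get
\[
 \int_U\te\le(K+c_0)|U|+T\|r_0\|_{L^1(m)}.
\]
Almost everywhere, $\partial_td=\one_U\partial_tw$, and $\partial_tw\le0$ outside $U$. Hence $U$ contains $\{\te>K,\ t>\tau\}$, and $d(T)\ge0$ gives $\int_U\te^{-1}\le|U|/K$. The two bounds combine to
\[
 \int_U\frac{(\te-K)^2}\te\le c_0|U|+T\|r_0\|_{L^1(m)}.
\]
The integrand is at least $K/2\ge c_0$ where $\te\le K/2$ or $\te\ge2K$. So the part of $U$ where $\te\le K/2$ can be cancelled from both sides. Since $r_0\to0$ in $L^1(m)$ as $\tau\to0$, we conclude that
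\[
 |\{\te>2K\}|\le\frac{2c_0}K\,|\{\te>K/2\}| .
\]
By iteration, $|\{\te>K\}|$ decays faster than any power of $K$.
\end{proof}

\noindent{\bf Estimate of the curvatures.}
The identity $\dive\TT=g\nabla\chi$ gives, for $\chi\in\cW$, any field $X$ and any field $Z$ tangent to $\G$,
\begin{gather}
 \int_\Om(\TT:\nabla X+g\nabla\chi\cdot X)
 =\int_\G\Big[\Big(e-\frac\e2(\dn\chi)^2\Big)X\cdot\nu-\e\,\dn\chi\,\nabla\chi\cdot X\Big],\label{Tb}\\
 \int_\G(\TT:\nabla Z+g\nabla\chi\cdot Z)=0 .\label{Tw}
\end{gather}
By our convention, $e$ on the right of \eqref{Tb} is the wall density.

\begin{lemma}\label{stress}
If $\chi\in\cW$, $|\chi|\le1$ and $\int e\,dm\le c$, then for all $z\in\cV$
\[
 \int_\G\e(\dn\chi)^2\le cJ_\Om,\qquad
 \int_Yz^2\,\frac{W(\chi)}\e\le cJ_Y\|z\|_\cV^2\quad(Y=\Om,\G),
\]
where $J_Y=1+(\e^{-1}\int_Yg^2)^{1/2}$.
\end{lemma}

\begin{proof}
Note that $\int_Y|g||\nabla\chi|\le cJ_Y$. The first bound is \eqref{Tb} for a smooth extension $X$ of $\nu$. Next take $X=(x-a)/|x-a|$, which is admissible by approximation. Then
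\[
 \TT:\nabla X=\frac{2W(\chi)/\e+\e(X\cdot\nabla\chi)^2}{|x-a|}.
\]
So the Newtonian potential of $\rho=\one_\Om W(\chi)/\e$ is at most $cJ_\Om$ at every point $a$.

On the wall, for $a\in\G$, take $Z=\ell\,I(x-a)$ with $\ell=\log(2\operatorname{diam}\Om/|x-a|)$. Here $\tr\TT=2W(\chi)/\e$, so $\TT:\nabla Z=2\ell\,W(\chi)/\e+O(e)$. By \eqref{Tw}, the logarithmic potential of $\rho=W(\chi)/\e$ on $\G$ is at most $cJ_\G$.

In both cases the positive solution of $U-\Delta U=\rho$, in $\R^3$ or on $\G$, is at most $cJ_Y$. Testing this equation with $z^2/U$ gives $\int z^2\rho/U\le\|z\|_{H^1}^2$. In the bulk we first extend $z$ to a compactly supported function on $\R^3$. This proves the remaining bounds.
\end{proof}

For our solutions, $g=\lambda_b'(\chi)u-\e\partial_t\chi$ in $\Om$. Hence $J_\Om^2\le cD_\e+cJ_\Om D_\e$, that is, $J_\Om\le cD_\e$. On $\G$ we have $g=\lambda_\G'(\chi)u-\e\partial_t\chi-\e\dn\chi$, and the same argument applies. Therefore, for a.e.\ $t$,
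\begin{equation}\label{curv}
 \cB_\e(t)^{1/2}+\int_\G\e(\dn\chi)^2\le cD_\e(t).
\end{equation}

\subsection{Two auxiliary lemmas}

The first is a form of Allard's strong constancy lemma \cite{Al2}.

\begin{lemma}\label{const}
Let $B_r$ denote concentric balls in $\R^l$. Suppose that $f_j\in L^1(B_2)$ converges to a constant $\beta$ in distributions, and that $\nabla f_j=a_j+\dive b_j$ with $a_j,b_j\to0$ in $L^1(B_2)$. Then $f_j\to\beta$ in measure on $B_1$.
\end{lemma}

\begin{proof}
By mollification we may assume that all functions are smooth in $B_{7/4}$. Let $\zeta\in C_c^\infty(B_{7/4})$ equal $1$ on $B_{3/2}$, and put $F_j=\Delta^{-1}\dive(\zeta a_j+\dive(\zeta b_j))$. Then $F_j\to0$ in distributions, and also in measure on $B_1$ by the weak $L^1$ estimate for singular integrals. The functions $f_j-F_j$ are harmonic in $B_{3/2}$ and converge to $\beta$ in distributions, hence locally uniformly.
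\end{proof}

The second lemma bounds the force on a straight wall transition. It assumes nothing about the number or the shape of the sheets in the bulk. Comparison with translates is borrowed from the sliding method (see, e.g., \cite{BCN}).

\begin{lemma}\label{half}
Let $|w|\le1$ solve $\Delta w=W'(w)$ in $\{x_3>0\}$, with $w=-\tanh x_1$ on $\{x_3=0\}$. Then, for every $x_2$,
\[
 \Big|\int_\R\partial_3w(x_1,x_2,0)\sech^2x_1\,dx_1\Big|\le\sigma=\int_\R\sech^4x_1\,dx_1 .
\]
\end{lemma}

\begin{proof}
By Schauder estimates, $w$ is bounded in $C^2$ up to the boundary by an absolute constant. Since $-w(-x_1,x_2,x_3)$ satisfies the same assumptions, it suffices to prove the upper bound. Define
\[
 M(x_1,x_3)=\sup\{w(y):\ y_1\ge x_1,\ y_2\in\R,\ 0\le y_3\le x_3\}.
\]
This is the supremum of $w(x_1+s,y_2,\tau x_3)$ over $s\ge0$, $y_2\in\R$ and $\tau\in[0,1]$. Hence $M$ is Lipschitz and semiconvex. Also $\partial_1M\le0\le\partial_3M$ and $M(x_1,0)=-\tanh x_1$.

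We claim that $\Delta M\ge W'(M)$ for $x_3>0$. At each point, the function $\max_{0\le y_3\le x_3}w(x_1,x_2,y_3)$ is touched from below by a solution. This solution is a vertical translate of $w$ if the maximum is attained at some $y_3>0$, and it is $-\tanh x_1$ otherwise. So that function is a viscosity subsolution. The same holds for $M$, a supremum of its translates. By semiconvexity the inequality holds in the sense of measures.

As $x_1\to-\infty$, $M$ tends to $1$. As $x_1\to+\infty$, it tends to a bounded nondecreasing function $M_+(x_3)$ with $M_+''\ge W'(M_+)$ and $M_+(0)=-1$. Then $\frac12(M_+')^2-W(M_+)$ is nondecreasing. It is nonnegative at $0$, and it is never positive because $M_+$ is bounded. Thus $M_+'=1-M_+^2$, which forces $M_+\equiv-1$. By semiconvexity, the gradients of the horizontal translates of $M$ tend to zero almost everywhere at both ends.

Multiply the inequality for $M$ by $-\psi\,\partial_1M$, where $\psi\ge0$ is a test function. After mollifying, integrating by parts and removing the mollification, we get
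\[
 \int\Big[\Big((\partial_1M)^2-\tfrac12|\nabla M|^2-W(M)\Big)\partial_1\psi+\partial_1M\,\partial_3M\,\partial_3\psi\Big]\ge0 .
\]
The behaviour at the two ends allows $\psi$ to depend on $x_3$ only. Consequently
\[
 Q(x_3)=\int_\R|\partial_1M|\,\partial_3M\,dx_1
\]
agrees almost everywhere with a nondecreasing function.

By compactness and Modica's inequality, $|\nabla w|\le\sqrt{2W(w)}+\delta(s)$ in $\{x_3\ge s\}$, where $\delta(s)\to0$ as $s\to\infty$. If $M(x_1,s+\tau)>M(x_1,s)$, the first supremum is approached at points $y$ with $s<y_3\le s+\tau$. On the vertical segment from height $s$ to such a point, $w=M(x_1,s)+O(\tau)$. Therefore $\partial_3M\le\sqrt{2W(M)}+\delta(x_3)$ almost everywhere, and $Q(x_3)\le\sigma+2\delta(x_3)$. By monotonicity, $Q\le\sigma$ almost everywhere.

Finally, $M\ge w$ with equality on the boundary, so semiconvexity gives
\[
 \partial_3M(x_1,s)\ge\frac{M(x_1,s)-M(x_1,0)}s-cs\ge\partial_3w(x_1,x_2,0)-cs .
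\]
It also gives $\partial_1M(\cdot,s)\to-\sech^2$ almost everywhere as $s\to0$. Fatou's lemma yields $\int(\partial_3w)^+\sech^2x_1\,dx_1\le\sigma$ on the boundary.
\end{proof}

\subsection{Proof of Theorem \ref{static}}

Let $Y$ be $\Om$ or $\G$, let $d=\dim Y$, and let $\mu_Y$ be $\mu_b$ or $\mu_\G$ accordingly. Lemma~\ref{stress} gives $\int_\G\e(\dn\chi)^2\le c$. Elliptic regularity, first on $\G$ and then for the Dirichlet problem in $\Om$, and the inequality $\|\nabla\chi\|_{L^4}^2\le c\|\chi\|_{L^\infty}\|\chi\|_{H^2}$ give
\begin{equation}\label{H2}
 \e^3\int_Y\big(|D^2\chi|^2+|\nabla\chi|^4\big)\le c,\qquad\text{hence}\qquad
 \int_F\e|\nabla\chi|^2\le c\Big(\frac{m(F)}\e\Big)^{1/2}\ \ \text{for }F\subset Y .
\end{equation}
Since $|\nabla\Phi(\chi)|\le e$, the sets $E$ and $A$ have finite perimeter. By \eqref{gauss}, $-\nabla\Phi(\chi)\,dx\wto\sigma n\Ha^2\res\Sigma$ on $\Ob$. So $\mu_b\ge\sigma\Ha^2\res\Sigma$, and likewise $\mu_\G\ge\sigma\Ha^1\res\gamma$.

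\medskip\noindent{\bf Step 1: energy near the wells.}
For $0<\delta\le1/4$ and continuous $\varphi\ge0$,
\begin{equation}\label{tail}
 \limsup_{\e\to0}\int_{Y\cap\{|\chi|\ge1-\delta\}}\varphi\,e\le8\delta\int\varphi\,d\mu_Y .
\end{equation}
This is a standard computation (cf.~\cite{Ch,HT}). Let $G$ be continuous, equal to $W'$ for $|r|\ge1-\delta$, and linear in between. For $|r|\ge1-\delta$ we have $G'\ge1$ and $GW'\ge W$. In between, $|G'|\le4\delta$ and $GW'\ge0$. Test the definition of $g$ with $\varphi G(\chi)$, for smooth $\varphi$. The terms containing $g$, $\nabla\varphi$ or $\dn\chi$ are $O(\sqrt\e)$, and \eqref{tail} follows.

\medskip\noindent{\bf Step 2: $\xi^+\to0$ in $L^1(Y)$.}
We adapt the blow-up argument of Chen \cite{Ch}. Cover $\overline Y$ by balls $B_i$ of radius $\e$ centred in $\overline Y$, such that the concentric balls of radius $\e/5$ are disjoint. Around each ball, magnify by $1/\e$ in a chart. Fix $\delta$ and $K$.

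By \eqref{H2}, the balls on which the magnified function has $\int|D^2\chi|^2>K$ cover a set of measure at most $c\e/K$. They contribute at most $cK^{-1/2}$ to $\int\xi^+$. The balls contained in $\{|\chi|\ge1-\delta\}$ contribute at most $c\delta+o(1)$. Call the remaining balls active. On an active ball the magnified function is uniformly H\"older continuous, so $\int W(\chi)$ is bounded below in the magnified variables. Hence there are at most $c(\delta,K)\e^{1-d}$ active balls.

The magnified function satisfies $\Delta\chi-W'(\chi)=-\e g$. If $Y=\Om$, its normal derivative is $\e\dn\chi$. For fixed $R$, take the squared $L^2$ norms of these two quantities on the magnified copies of $RB_i$ and sum over $i$. The sums are $O(\e^{3-d})$ and $O(\e^{-1})$ respectively, so both are $o(\e^{1-d})$. Let $R\to\infty$ slowly. After discarding $o(\e^{1-d})$ active balls, which contribute $o(1)$ to $\int\xi^+$, these norms tend to zero uniformly.

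Along any sequence of the remaining balls, the magnified functions subconverge weakly in $H^1_{\rm loc}$, by Caccioppoli's inequality, and strongly in $H^1$ on the unit ball. The limit is a bounded solution of $\Delta w=W'(w)$, either in $\R^d$ or in a half-space with zero Neumann data. After reflection, Modica's inequality applies. Thus $\int_{B_i}\xi^+=o(\e^{d-1})$ uniformly on these balls. Sum over $i$, then let $\delta\to0$ and $K\to\infty$.

\medskip\noindent{\bf Step 3: $\mu_Y$ has positive upper $(d-1)$-density $\mu_Y$-a.e.}
For $\mu_b$ in $\Om$ this follows from the R\"oger--Sch\"atzle theorem. For $\mu_b$ on $\G$ it is automatic, because $\Ha^2(\G)<\infty$.

For $\mu_\G$ we select good circles, as in clearing-out arguments in the plane (cf.~\cite{Be}). Let $B_r$ be a small closed geodesic disc about $x\in\G$. For small $\e$, a concentric circle of radius $\rho\in(r/2,r)$ which meets $\{|\chi|<1-\delta\}$ carries energy at least $c_\delta>0$. Indeed, either $|\chi|\le1-\delta/2$ on the whole circle, or $\Phi(\chi)$ varies on it by a definite amount.

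Suppose that $\mu_\G(B_r)<c_\delta r/4$. Then the radii of the circles contained in $\{|\chi|\ge1-\delta\}$ have measure at least $r/4$. By \eqref{tail}, one of these circles satisfies $r\int_{\partial B_\rho}e\le c\delta\mu_\G(B_r)+o(1)$. Integrate $\dive\TT=g\nabla\chi$ over $B_\rho$ against the gradient of $\frac12\operatorname{dist}(\cdot,x)^2$. This gives
\[
 \int_{B_\rho}\frac{2W(\chi)}\e\le r\int_{\partial B_\rho}e+r\int_{B_\rho}|g||\nabla\chi|+cr^2\int_{B_\rho}e .
\]
Let $\omega$ be a limit of the measures $|g||\nabla\chi|$ on $\G$. For $\mu_\G$-a.e.\ $x$ we have $\omega(B_r)\le c_x\mu_\G(B_r)$. Since $e\le2W(\chi)/\e+\xi^+$, Step 2 gives
\[
 \mu_\G(B_{r/4})\le(c\delta+c_xr)\,\mu_\G(B_r).
\]
Fix $\delta$ so that $c\delta<4^{-3}$. If the upper density at such a point $x$ is zero, this inequality holds for all small $r$, and so $\mu_\G(B_r)=O(r^3)$. On a surface, that can happen only on a $\mu_\G$-null set.

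\medskip\noindent{\bf Step 4: rectifiability and equipartition.}
We absorb the negative discrepancy into the varifold, as in \cite{Ch,AS}. Let $P_\e$ be the projection onto the hyperplane of $T_xY$ orthogonal to $\nabla\chi$. Then
\[
 \TT=\e|\nabla\chi|^2P_\e-\xi I,
\]
and $I$ is $d/(d-1)$ times the average of the projections onto all hyperplanes of $T_xY$. Let $\mathbf V_\e$ be the $(d-1)$-varifold in $\R^3$ which gives density $\e|\nabla\chi|^2$ to $P_\e$ and spreads the density $\frac d{d-1}\xi^-$ uniformly over these hyperplanes.

Let $\mathbf V$ be a limit point. By Step 2, $\mu_Y\le\|\mathbf V\|\le2\mu_Y$ and $\delta\mathbf V(X)=\lim\int_Y\TT:\nabla X$. This is at most $c\|X\|_\infty$ by \eqref{Tb} and \eqref{Tw}; for $Y=\G$ the normal part of $X$ contributes at most $c\|X\|_\infty\int_\G e$. By Step 3 and Allard's theorem, $\mathbf V$ is rectifiable. It therefore charges a single hyperplane at almost every point, and the uniformly spread part must vanish in the limit. Hence $\xi\to0$ in $L^1(Y)$, $\|\mathbf V\|=\mu_Y$, and $\TT\wto P\mu_Y$. In particular
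\begin{equation}\label{tilt}
 \int_Y\e(X\cdot\nabla\chi)^2\to\int|(I-P)X|^2d\mu_Y\qquad\text{for continuous }X .
\end{equation}
Property (iii) of Definition~\ref{pair} follows from \eqref{Tb}, \eqref{Tw}, \eqref{tilt} and the bound on $\cB_\e$.

\medskip\noindent{\bf Step 5: integrality and parity.}
We count transitions on transversal lines, as in \cite{HT,RS}, and use Lemma~\ref{const} to compare different lines.

Take a point $x_0$ where $\mu_Y$ has a tangent plane and density $\beta\in(0,\infty)$, and where $P$ is approximately continuous. We discard further null sets of such points when needed. Choose a chart $(y,z)\in\R^{d-1}\times\R$ which is orthonormal at $x_0$ and in which the tangent plane is $\{z=0\}$. If $Y=\Om$ and $x_0\in\G$, the tangent plane is $T_{x_0}\G$, and we choose the chart so that $\Om=\{z>0\}$. We call this the boundary case. In the chart, with inverse metric $G^{ab}$,
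\begin{equation}\label{chart}
 \partial_{y_i}e=\partial_a\big(\e G^{ab}\partial_b\chi\,\partial_{y_i}\chi\big)+g\,\partial_{y_i}\chi+O(e).
\end{equation}

The densities $\e^3|D^2\chi|^2$ and $|g||\nabla\chi|$ have finite limit measures. So does the wall density $\e(|\dn\chi|+|\nabla_\G\chi|)|\nabla_\G\chi|$, which bounds the boundary flux in \eqref{chart}. By Besicovitch's theorem, each limit gives mass $O(r^{d-1})$ to the ball of radius $r$ about $x_0$.

Magnify by $1/r_j$, where $r_j\to0$, and take $\e$ sufficiently small for each $j$. We obtain functions $\chi_j$, with parameters $\e_j\to0$, on $B_2\times J$. Here $J=[-1,1]$, or $J=[0,1]$ in the boundary case. By \eqref{H2}, \eqref{tail}, \eqref{tilt} and Step 4, we can arrange that
\begin{gather*}
 e_j\wto\beta\,dy\otimes\delta_0,\qquad
 \int\big(|\xi_j|+\e_j|\nabla_y\chi_j|^2\big)\to0,\qquad \int\e_j^3(\partial_z^2\chi_j)^2\le c,\\
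 \limsup_j\int_{\{|\chi_j|\ge1-\delta\}}e_j\le c\delta\qquad\text{for all rational }\delta\in(0,1/4].
\end{gather*}
By the blow-up and trace theorems for sets of finite perimeter, we can also arrange that the values of $\chi_j$ at the two ends of $J$ converge in measure to constants $\pm1$. These constants differ exactly when $x_0\in\Sigma$ (if $Y=\Om$) or $x_0\in\gamma$ (if $Y=\G$).

Let $\zeta\in C_c^\infty(-1,1)$ equal $1$ near $0$, and integrate the magnified form of \eqref{chart} against $\zeta(z)\,dz$. The flux tends to zero in $L^1$, since it contains the factor $\nabla_y\chi_j$. The last two terms and the boundary flux are $O(r_j)$ in $L^1$. By Lemma~\ref{const}, $\int_Je_j\,dz\to\beta$ in measure on $B_1$.

Fix $\delta$. By Chebyshev's inequality there are $y_j\in B_1$ such that the functions $w_j(s)=\chi_j(y_j,\e_js)$ have the following properties. Their end values converge as above. Their energy $\int(\frac12w_j'^2+W(w_j))$ tends to $\beta$, and at most $c\delta$ of it lies in $\{|w_j|\ge1-\delta\}$. Finally $\|w_j''\|_{L^2}\le c$, and $q_j=\frac12w_j'^2-W(w_j)$ tends to zero in $L^1$.

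Since $|w_j|\le1$, the $q_j$ are uniformly H\"older continuous, so $q_j\to0$ uniformly. For large $j$, each component of $\{|w_j|<1-\delta\}$ is therefore a monotone passage between the levels $\pm(1-\delta)$. The energy density differs from $|\Phi(w_j)'|$ by at most $|q_j|$, so each passage has energy $\sigma+O(\delta^2)+o(1)$. The number $N$ of passages is bounded, and it is odd exactly when the limiting end values differ. Thus $|\beta-\sigma N|\le c\delta+o(1)$. Letting $\delta\to0$ proves (i) and (ii) of Definition~\ref{pair}.

\medskip\noindent{\bf Step 6: the force on the contact line.}
Put $\vec F=\e\,\dn\chi\,\nabla\chi$ on $\G$. For every $S\subset\G$,
\begin{equation}\label{CS}
 \int_S|\vec F|\le c\Big(\int_S\e|\nabla\chi|^2\Big)^{1/2}.
\end{equation}
Fix $\delta$, and then $R$ large depending on $\delta$. Take a partition of unity $\{\phi_i\}$ on $\G$, with $\phi_i$ supported in a disc $B_i$ of radius $R\e$ and centre $x_i$. We require that $|\nabla\phi_i|\le c/(R\e)$ and that the discs $4B_i$ have bounded overlap. By \eqref{tail} and \eqref{CS}, the discs contained in $\{|\chi|\ge1-\delta\}$ contribute at most $c\sqrt\delta+o(1)$ to $\int|\vec F|$.

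Magnify by $1/\e$ around each $x_i$. On balls of a fixed magnified radius, consider the $L^1$ norm of the wall discrepancy and the squared $L^2$ norms of $\Delta\chi-W'(\chi)$, in the bulk and on the wall. Their sums over $i$ are $o(1/\e)$, $O(1)$ and $O(\e)$ respectively. As in Step 2, after discarding $o(1/\e)$ discs, all three tend to zero uniformly on balls whose magnified radius tends to infinity. The discarded discs have area $o(\e)$. By \eqref{H2} and \eqref{CS} they contribute $o(1)$.

Consider any sequence of the remaining discs. The magnified functions are bounded in $H^2_{\rm loc}$ on the wall, hence in $H^2_{\rm loc}$ up to the wall. Along a subsequence they converge to a solution $w$ in the half-space, and their normal and tangential derivatives converge strongly in $L^2_{\rm loc}$ on the wall. The trace $w_0$ of $w$ satisfies
\[
 \Delta w_0=W'(w_0),\qquad|\nabla w_0|^2=2W(w_0)\qquad\text{in }\R^2,
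\]
and $|w_0|\le1-\delta$ somewhere in the closed disc of radius $R$. By the maximum principle $|w_0|<1$. Then $\operatorname{artanh}w_0$ is harmonic with gradient of length one, so it is affine. After a rotation, $w_0=-\tanh(x_1-a)$ with $|a|\le2R$.

Two consequences follow. First, for small $\e$ each remaining disc satisfies $\int_{4B_i}e\ge R\e$. So there are at most $c/(R\e)$ of them. Second, let $\phi$ be a uniform limit of the magnified $\phi_i$. Then $|\phi(x_1,x_2)-\phi(a,x_2)|\le c|x_1-a|/R$, and $\phi$ vanishes for $|x_2|>R$. Lemma~\ref{half} gives
\[
 \Big|\int_{\R^2}\phi\,\partial_3w\,\nabla w_0\Big|\le\sigma\int_\R\phi(a,x_2)\,dx_2+c
 \le\int_{\R^2}\phi\,\sech^4(x_1-a)+c,
\]
with $c$ independent of $R$. In the original variables this reads $|\int\phi_i\vec F|\le\int\phi_ie+c\e$, for all remaining discs and small $\e$. Multiply by $|X(x_i)|$ and sum. Since $X$ is uniformly continuous,
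\[
 \limsup_{\e\to0}\int_\G\vec F\cdot X\le\int|X|\,d\mu_\G+c\|X\|_\infty\big(R^{-1}+\sqrt\delta\big).
\]
Letting $R\to\infty$ and then $\delta\to0$ proves \eqref{force}. \qed

\subsection{Proof of Theorem \ref{main}: passage to the limit}\label{sec:limit}

\noindent{\bf Compactness.}
In the bulk and on the wall,
\begin{equation}\label{MM}
 |\nabla_{x,t}\Phi(\chi)|\le(2e)^{1/2}\big(\e|\nabla_{x,t}\chi|^2\big)^{1/2}.
\end{equation}
By \eqref{D}, $\Phi(\chi_\e)$ is bounded in $BV$ at each time and in $C^{1/2}([0,T];L^1(m))$. This gives the convergence of $\chi_\e$.

By Lemma~\ref{Lp}, $\nabla\te=\te^2\nabla u$ is bounded in $L^{3/2}$ in space and time. So $h_\e=\te_\e+\lambda(\chi_\e)$ is bounded in $L^1(0,T;W^{1,1}(\Om)\times W^{1,1}(\G))$, while $\partial_th_\e$ is bounded in $L^2(0,T;\cV')$. The Aubin--Lions--Simon lemma \cite{Si} makes $h_\e$ precompact in $L^1(0,T;L^{6/5}(m))$. Hence $\te_\e\to\te$ almost everywhere and in every $L^p$. By \eqref{D} and \eqref{equi}, $\te>0$ and $u_\e\to u=1-1/\te$ in the senses stated. Also $\eta(\te_\e)\to\eta(\te)$ in $L^1$. Property (a) and the initial condition follow.

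Test the heat equations with $\varphi u$ and the phase equations with $\varphi\,\partial_t\chi$, where $\varphi\in C^1(\Ob)$. The sum is
\begin{equation}\label{local}
 \frac d{dt}\int\varphi\,(e+\eta(\te))\,dm
 =-\int\varphi\big(\e(\partial_t\chi)^2+|\nabla u|^2\big)dm
 -\int\nabla\varphi\cdot\big(\e\partial_t\chi\nabla\chi+u\nabla u\big)dm .
\end{equation}
The right side is bounded in $L^1(0,T)$. Helly's theorem, for a countable dense set of $\varphi$, and the convergence of $\eta(\te_\e)$ give $e_\e(t)m\wto\mu^t$ for a.e.\ $t$.

\medskip\noindent{\bf Structure at almost every time.}
For a.e.\ $t$, $\liminf D_\e(t)<\infty$. By \eqref{curv}, Theorem~\ref{static} applies, after a further extraction, to every subsequence on which $D_\e(t)$ is bounded. It gives $\mu^t=\mu_b^t+\mu_\G^t$. This decomposition does not depend on the subsequence, because the two parts have different dimensions.

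By \eqref{D}, the set $\{t:D_\e(t)>K\}$ has measure at most $c/K$. Hence the convergences of Theorem~\ref{static}, tested with continuous functions, hold in measure in $t$ for the whole sequence. The same is true of
\[
 \Big(\int_\G\e\,\dn\chi\,\nabla\chi\cdot X-\int|X|\,d\mu_\G^t\Big)^+\to0 .
\]
All these quantities are bounded in $L^2(0,T)$, by \eqref{D} and \eqref{curv}, so they converge in $L^1(0,T)$. In particular $\xi_\e\to0$ in $L^1$, and \eqref{force} and \eqref{tilt} hold after integration in time.

Using \eqref{tilt} and the Cauchy--Schwarz inequality, we extract limits
\[
 -\e\,\partial_t\chi\nabla\chi\,dm\,dt\wto\vec v\mu,\qquad
 \e\,\dn\chi\nabla_\G\chi\,(\Ha^2\res\G)\,dt\wto\vec f\mu_\G^t\,dt .
\]
The bulk and wall parts of the first sequence tend to $\vec v\mu_b^t\,dt$ and $\vec v\mu_\G^t\,dt$. The same inequality shows that $P\vec v=0$, that $P\vec f=0$, and that
\begin{equation}\label{lsc}
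 \int\varphi|\vec v|^2d\mu\le\liminf\iint\varphi\,\e(\partial_t\chi)^2dm\,dt\qquad(\varphi\ge0).
\end{equation}
The integrated form of \eqref{force} gives $|\vec f\,|\le1$. Property (d) and \eqref{global} follow from \eqref{local}, \eqref{energy} and \eqref{lsc}.

\medskip\noindent{\bf Balance of forces.}
In $\Om$ we have $g\nabla\chi=u\nabla\lambda_b(\chi)-\e\partial_t\chi\nabla\chi$. Let $X(x,t)$ be $C^1$, with $X\cdot\nu\ge0$ on $\G$. Integrating by parts and using \eqref{gauss}, we get
\[
 \int_0^T\!\!\int_\Om u\nabla\lambda_b(\chi)\cdot X
 =\int_0^T\!\Big(\int_\G\lambda_b(\chi)u\,X\cdot\nu-\int_\Om\lambda_b(\chi)\dive(uX)\Big)
 \to-L_b\int_0^T\!\!\int_{\Sigma_t}u\,X\cdot n .
\]
Integrate \eqref{Tb} in time and drop the nonpositive term $-\frac\e2(\dn\chi)^2X\cdot\nu$. The limit is \eqref{bulklaw}, integrated in time.

On $\G$ we have $g\nabla\chi=u\nabla\lambda_\G(\chi)-\e\partial_t\chi\nabla\chi-\e\dn\chi\nabla\chi$. So \eqref{Tw} gives, for tangent fields $Z$,
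\[
 \int_0^T\!\!\int\big(P:\nabla Z+(\vec v-\vec f\,)\cdot Z\big)d\mu_\G^t\,dt
 =L_\G\int_0^T\!\!\int_{\gamma_t}u\,Z\cdot n_\G\,d\Ha^1dt .
\]
Using countable dense families of test fields, we obtain \eqref{bulklaw} and \eqref{linelaw} for a.e.\ $t$. This is property (b).

\medskip\noindent{\bf Identification of the velocities.}
The idea is that of \cite{MR}. Let $\mathbf q$ be the vector measure on $\R^3\times(0,T)$ with spatial part $\vec v\mu-u\nabla u\,dm\,dt$ and time part $\mu+\eta(\te)\,dm\,dt$. By \eqref{local}, $\dive_{x,t}\mathbf q$ is a finite measure.

Let $\psi\in C^1(\R^4)$, and let $b\in C_c^\infty(\R)$ satisfy $b'(0)=1$. Test $\dive_{x,t}\mathbf q$ with $\varphi\,\delta\,b(\psi/\delta)$ and let $\delta\to0$. We find that $\nabla_{x,t}\psi\cdot\mathbf q$ vanishes on $\{\psi=0\}$.

Taking for $\psi$ the signed distance from $\G$, near $\G$, gives $\vec v\cdot\nu=0$ on the wall. Since $P\vec v=0$, films are at rest.

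The space-time reduced boundaries of $E$ and $A$ are covered, up to null sets, by countably many regular level sets of $C^1$ functions. For $A$ we take these functions constant along the normals to $\G$. Both boundaries are null for $dm\,dt$. So their normals $(n_x,n_t)$ satisfy $n_t+\vec v\cdot n_x=0$ $\mu$-almost everywhere. By \eqref{MM}, the measures $D\one_E$ and $D\one_A$ are absolutely continuous with respect to $\mu$. Therefore
\[
 \partial_t\one_E=-\vec v\cdot D_x\one_E,\qquad\partial_t\one_A=-\vec v\cdot D_\G\one_A .
\]
This is property (c), and Theorem~\ref{main} is proved. \qed

\section{The limit without kinetic undercooling}\label{sec:eq}

If the phase relaxes faster, the same estimates lead to the Gibbs--Thomson law and to Young's law with line tension,
\[
 \sigma N_bH=L_bu\ \ \text{on }\Sigma_t\cap\Om,\qquad
 \sigma N_\G(k+\cos\alpha)=L_\G u\ \ \text{on }\gamma_t .
\]
Replace $\e\partial_t\chi$ by $\kappa_\e\e\partial_t\chi$ in \eqref{phaseb} and \eqref{phasew}, where $0<\kappa_\e\to0$. Proposition~\ref{exist} still applies, after dividing $t$ by $\kappa_\e$ and $\te,\lambda$ by $\sqrt{\kappa_\e}$. The energy no longer controls $\partial_t\Phi(\chi)$, but the wall restores compactness.

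\begin{theorem}
Assume \eqref{hyplam} and \eqref{hypdata}, and let $L_b,L_\G$ be nonzero with $|L_b|\ne|L_\G|$. Along a subsequence, $\te_\e$ and $u_\e$ converge as in Theorem~\ref{main}, and $\chi_\e\to(2\cdot\one_{E_t}-1,\,2\cdot\one_{A_t}-1)$ in $L^1(0,T;L^1(m))$. Property {\rm(a)} of Definition~\ref{weak} holds. For a.e.\ $t$ there is an integral pair over $(E_t,A_t)$, of mass at most $K_0$, for which the forces balance with $\vec v=0$.
\end{theorem}

\begin{proof}
Define $D_\e$ with $\kappa_\e\e(\partial_t\chi)^2$ in place of $\e(\partial_t\chi)^2$. Then \eqref{D}, \eqref{equi}, \eqref{curv} and Lemma~\ref{Lp} are unchanged. As in Subsection~\ref{sec:limit}, $h_\e(t)\to h(t)$ in $L^1(m)$ for a.e.\ $t$.

Fix such a $t$, and a subsequence on which $D_\e(t)+\|\te_\e(t)\|_{L^4(m)}$ is bounded. Every limit point $(\te,E,A)$ satisfies
\[
 \te+(L_b\one_E,L_\G\one_A)=h(t),\qquad\te\in L^4(m),\qquad1-1/\te\in\cV .
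\]
In particular $\te\in W^{1,1}(\Om)$, and its trace is the wall temperature. The difference of two such temperatures takes values in $\{0,\pm L_b\}$ in $\Om$, so it is constant. Its trace takes values in $\{0,\pm L_\G\}$, so the constant is zero. Hence the limit point is unique.

The times at which $D_\e(t)+\|\te_\e(t)\|_{L^4(m)}>K$ have measure at most $c/K$. So $\te_\e$ and $\chi_\e$ converge in $L^1(m)$, in measure in $t$. The stated convergences and property (a) follow.

Finally, apply Theorem~\ref{static} at a fixed time along a subsequence as above. Since
\[
 \int\kappa_\e\e|\partial_t\chi||\nabla\chi|\,dm\le c\big(\kappa_\e D_\e(t)\big)^{1/2}\to0,
\]
the limits of \eqref{Tb} and \eqref{Tw} give \eqref{bulklaw} and \eqref{linelaw} with $\vec v=0$.
\end{proof}

\end{document}
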